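\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Lw}{\mathcal{L}_{\omega_1\omega}}
\newcommand{\Sin}[1]{\Sigma^{\mathtt{in}}_{#1}}
\newcommand{\Pin}[1]{\Pi^{\mathtt{in}}_{#1}}
\newcommand{\Pc}[1]{\Pi^{\mathtt{c}}_{#1}}
\newcommand{\an}{\boldsymbol{\Sigma}^1_1}
\DeclareMathOperator{\SR}{SR}
\DeclareMathOperator{\wf}{wfp}
\DeclareMathOperator{\wfc}{wfc}
\DeclareMathOperator{\rk}{rk}

\title{Scott Spectra from Towers of Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harrison-Trainor determined, in $ZFC+PD$, which sets of ordinals occur as the set of Scott ranks of the countable models of an $\Lw$-sentence, and showed that $\Pin2$ sentences realize all of them. We give a short proof of this classification. The Fra\"{\i}ss\'e construction in the original proof is replaced by the $\Pin2$ theory of a tower of abelian groups acting freely and transitively on a tower of sets. One induction describes the definable sets in every model of this theory, and shows that all of its countable models have the same Scott rank.
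\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Scott \cite{Scott}, each countable structure $\mc M$ has a \emph{Scott sentence}: a sentence of $\Lw$ whose countable models are exactly the copies of $\mc M$. Following Montalb\'an \cite{Mon15}, the \emph{Scott rank} $\SR(\mc M)$ is the least $\alpha$ for which this sentence can be taken to be $\Pin{\alpha+1}$.

\begin{definition}
The \emph{Scott spectrum} of a class of structures is the set of Scott ranks of its countable members. The Scott spectrum of a sentence is that of its class of models.
\end{definition}

Montalb\'an asked whether a satisfiable $\Pin2$ sentence always has a model of Scott rank at most two. Harrison-Trainor \cite{HT18} showed that it need not, and went on to classify all Scott spectra. Later accounts \cite{HT22,GRT,GHM} quote these results from \cite{HT18}, and we know of no other proof. The purpose of this paper is to give a simpler one.

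\subsection{The classification of Scott spectra}

Our linear orders have as domain a subset of $\omega$, which may be finite or empty, and are coded as elements of $2^\omega$.

\begin{definition}
A \emph{$\an$ class of ordinals} is the set of order types of the well-orders in some $\an$ class of linear orders.
\end{definition}

\begin{definition}
For a linear order $L$, let $\wf(L)$ be the order type of its largest well-ordered initial segment. Let $\wfc(L)$ be $\wf(L)$ if $L$ is well-ordered, and $\wf(L)+1$ otherwise. For a class $\mc C$ of linear orders, $\wf(\mc C)$ and $\wfc(\mc C)$ denote the images of $\mc C$ under these maps.
\end{definition}

A \emph{$PC_{\Lw}$-class} consists of the reducts, to a fixed sublanguage, of the models of an $\Lw$-sentence. The next statement combines the four classification theorems of \cite{HT18}.

\begin{theorem}[Harrison-Trainor; $ZFC+PD$]\label{thm:main}
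For $A\subseteq\omega_1$, the following are equivalent.
\begin{enumerate}
\item $A$ is the Scott spectrum of a $\Pin2$ sentence.
\item $A$ is the Scott spectrum of an $\Lw$-sentence.
\item $A$ is the Scott spectrum of a $PC_{\Lw}$-class.
\item $A$ is a $\an$ class of ordinals, and if $A$ is unbounded in $\omega_1$, then $A$ or $\{\alpha:\alpha+1\in A\}$ is stationary.
\item $A$ is $\wf(\mc C)$, $\wfc(\mc C)$, or $\wf(\mc C)\cup\wfc(\mc C)$ for some $\an$ class $\mc C$ of linear orders.
\end{enumerate}
\end{theorem}

The main work is the implication (5)$\Rightarrow$(1), which is done in Section~\ref{sec:construction}. The proof is completed in Section~\ref{sec:classification}. Determinacy is used only for (4)$\Rightarrow$(5), where we will also see that the first two forms in (5) suffice.

\subsection{Theories with a single Scott rank}

Two further results of \cite{HT18} come out of the construction, in $ZFC$. They are derived in Section~\ref{sec:single}.

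\begin{theorem}[Harrison-Trainor]\label{thm:single}
For every $\alpha<\omega_1$, some $\Pin2$ sentence has Scott spectrum $\{\alpha\}$. If $\alpha$ is $\omega_1^{CK}$ or $\omega_1^{CK}+1$, the sentence can be chosen to be computable and to have a computable model.
\end{theorem}

\subsection{Relation to earlier work}

The construction in \cite{HT18} uses a Fra\"{\i}ss\'e limit of labelled trees carrying a binary function, which is made to record the back-and-forth relations. Showing that it does so takes an amalgamation lemma and an extension lemma with a long case analysis.

We return instead to the group trees of Makkai \cite{Makkai}, as presented by Morozov \cite{Morozov} and by Knight and Millar \cite{KM}. A group tree is a single structure built from a tower of groups $G_0\leftarrow G_1\leftarrow\cdots$. Knight and Millar compute its symmetric back-and-forth relations from tree ranks \cite[Lemmas 3.3--3.6]{KM}, and our Lemma~\ref{lem:definable} is a version of their computation. Our main observation is that the computation does not need the coherent sequence of identity elements which a group tree has. It needs only a few $\Pin2$ axioms, so it gives the exact Scott rank of \emph{every} countable model of those axioms. These models are classified by $\varprojlim^1G_n$. We do not use that fact, but see \cite{CL} for related results on the Borel complexity of $\varprojlim^1$.

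To obtain $\wf$ as well as $\wfc$ we use the idea of thin trees \cite{Makkai,KM}. Thinning by greedily chosen cofinal sequences also occurs in \cite{HT18}; here it is done by one local rule. Section~\ref{sec:classification} is a condensed form of the corresponding argument in \cite{HT18}, where the use of determinacy and stationary sets is credited to suggestions of Montalb\'an. No result of \cite{HT18} or \cite{KM} is assumed.

\section{Preliminaries on Scott Ranks and Admissible Ordinals}

Structures are nonempty and countable, languages are countable, and definability is without parameters. The $\Sin0$ and $\Pin0$ formulas are the finitary quantifier-free ones. For $\alpha\geq1$, a $\Sin\alpha$ formula is a countable disjunction of formulas $\exists\bar y\,\psi$, each $\psi$ being $\Pin\beta$ for some $\beta<\alpha$. The $\Pin\alpha$ formulas are their negations. We classify formulas up to logical equivalence, so these classes are closed under finite conjunctions and disjunctions. We write $\Pc2$ for the computable $\Pin2$ formulas; see \cite{AK}.

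\subsection{Scott rank}

The back-and-forth relations on a structure are defined by recursion. Put $\bar a\leq_0\bar b$ if $\bar a$ and $\bar b$ agree on the first $|\bar a|$ quantifier-free formulas. For $\alpha\geq1$, put $\bar a\leq_\alpha\bar b$ if for all $\beta<\alpha$ and $\bar d$ there is $\bar c$ with $\bar b\bar d\leq_\beta\bar a\bar c$. A tuple $\bar a$ is \emph{$\alpha$-free} if for all $\bar b$ and $\beta<\alpha$ there are $\bar a',\bar b'$ with $\bar a\bar b\leq_\beta\bar a'\bar b'$ and $\bar a\nleq_\alpha\bar a'$.

\begin{theorem}[Montalb\'an \cite{Mon15}]\label{thm:mon}
For a structure $\mc M$ and $1\leq\alpha<\omega_1$, the following are equivalent.
\begin{enumerate}
\item $\SR(\mc M)\leq\alpha$.
\item The automorphism orbit of every tuple of $\mc M$ is $\Sin\alpha$-definable.
\item $\mc M$ has no $\alpha$-free tuple.
\end{enumerate}
\end{theorem}

The construction uses only the equivalence of (1) and (2).

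\subsection{Admissible ordinals and cones}

For $X\subseteq\omega$, let $\omega_1^X$ be the least ordinal with no $X$-computable presentation. A \emph{cone} is a set of the form $\{X:X\geq_TY\}$. The following classical facts are not needed until Sections~\ref{sec:single} and~\ref{sec:classification}.

\begin{enumerate}[label=(F\arabic*)]
\item\label{gandy} (Gandy; see \cite{Sacks90}) Every nonempty $\Sigma^1_1(X)$ set of reals has a member $Z$ with $\omega_1^{X\oplus Z}=\omega_1^X$.
\item\label{nadel} (Nadel \cite{Nadel}) If $\mc M$ is $X$-computable, then $\SR(\mc M)\leq\omega_1^X+1$.
\item\label{kleene} (Kleene; see \cite{Sacks90}) The $\Sigma^1_1$ relations are closed under the quantifier ``for all $Z$ hyperarithmetic in $X$''.
\item\label{harrison} (Harrison \cite{Harrison}) For every $X$ there are ill-founded $X$-computable linear orders with no $X$-hyperarithmetic descending sequence. Each such order $L$ has $\wf(L)=\omega_1^X$.
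\item\label{sacks} (Sacks \cite{Sacks76}) For every $Y$, the set $\{\omega_1^X:X\geq_TY\}$ contains all countable $Y$-admissible ordinals above $\omega$. In particular it contains a club.
\item\label{martin} (Martin \cite{Martin}) Under $PD$, a projective set which is closed under Turing equivalence and meets every cone contains a cone.
\end{enumerate}

\section{The Main Construction}\label{sec:construction}

This section proves the following theorem of $ZFC$.

\begin{theorem}\label{thm:construction}
Let $\mc C$ be a $\an$ class of linear orders. Each of $\wf(\mc C)$, $\wfc(\mc C)$, and $\wf(\mc C)\cup\wfc(\mc C)$ is the Scott spectrum of a $\Pin2$ sentence. If $\mc C$ is lightface $\Sigma^1_1$, the sentence can be taken to be $\Pc2$.
\end{theorem}

We first attach a sentence $T(F)$ to each forest $F$, and read off the Scott rank of its models from the ranks of the nodes of $F$. We then attach two forests to each linear order $L$, one for $\wf(L)$ and one for $\wfc(L)$. Finally we let $L$ vary over $\mc C$.

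\subsection{\texorpdfstring{The definition of $T(F)$}{The definition of T(F)}}

A \emph{node} is a nonempty finite sequence $\sigma=(a_0,\dots,a_j)$ of natural numbers. Its \emph{level} is $a_0+j$. If $j\geq1$, then $\sigma^-=(a_0,\dots,a_{j-1})$ is a node one level lower. Thus the nodes form infinitely many trees, with one root $(n)$ at each level $n$. A \emph{forest} is a set of nodes closed under $\sigma\mapsto\sigma^-$.

Let $G_n$ be the vector space over $\mathbb Z/2$ whose basis is the set of all nodes of level $n$. A forest $F$ determines linear maps $p\colon G_{n+1}\to G_n$ by
\[
p(\sigma)=\begin{cases}\sigma^-&\text{if $\sigma\in F$ and $\sigma$ has length at least two,}\\0&\text{otherwise.}\end{cases}
\]

The language has unary relation symbols $U_n$ for $n\in\omega$, a unary function symbol $f$, and, for each $n$ and $g\in G_n$, a unary function symbol written $x\mapsto x+g$. It does not depend on $F$. The sentence $T(F)$ says, for all $n$:
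\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} The sets $U_n$ are nonempty and partition the universe.
\item\label{T2} The maps $x\mapsto x+g$, for $g\in G_n$, form a free and transitive action of $G_n$ on $U_n$, and are the identity outside $U_n$.
\item\label{T3} $f$ maps $U_{n+1}$ into $U_n$, and is the identity on $U_0$.
\item\label{T4} $f(x+\sigma)=f(x)+p(\sigma)$ for all $x\in U_{n+1}$ and all nodes $\sigma$ of level $n+1$.
\end{enumerate}
These axioms are $\Pin2$. For instance, transitivity says that for all $x,y\in U_n$ we have $\bigvee_{g\in G_n}y=x+g$. By linearity, $f(x+g)=f(x)+p(g)$ for all $x\in U_{n+1}$ and $g\in G_{n+1}$. The sentence has a \emph{standard model}, in which $U_n$ is a copy of $G_n$ acted on by translation, and $f$ is $p$ on each $U_{n+1}$. This model is essentially Makkai's group tree.

\subsection{Computing the Scott rank}

Fix a forest $F$ and any model $\mc M$ of $T(F)$. The \emph{children} of a node $\sigma$ are the $\tau\in F$ with $\tau^-=\sigma$. Put $\rk(\sigma)=\infty$ if $\sigma$ begins an infinite sequence of nodes, each a child of the one before. On the remaining nodes define
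\[
\rk(\sigma)=\sup\{\rk(\tau)+1:\tau\text{ is a child of }\sigma\},
\]
which is a countable ordinal. Nodes outside $F$ have rank $0$. We regard $\infty$ as larger than every ordinal.

For $\gamma$ an ordinal or $\infty$, let $G_n^\gamma$ be the span of the nodes of level $n$ and rank at least $\gamma$. These subspaces decrease as $\gamma$ increases, and $G_n^0=G_n$. A node has rank at least $\gamma+1$ exactly when it has a child of rank at least $\gamma$. Hence, for ordinals $\gamma$ and limit ordinals $\lambda$,
\begin{equation}\label{eq:filtration}
p(G_{n+1}^\gamma)=G_n^{\gamma+1}
\qquad\text{and}\qquad
G_n^\lambda=\bigcap_{\gamma<\lambda}G_n^\gamma .
\end{equation}

A \emph{projection} from $U_{n+k}$ to $U_n$ is a term $t(v)=f^k(v)+c$ with $c\in G_n$. By transitivity, any given element of $U_{n+k}$ is sent to any given element of $U_n$ by some projection. So every tuple has the form $(t_1(w),\dots,t_r(w))$ for a single element $w$ and projections $t_i$. By \ref{T4} and \eqref{eq:filtration}, a projection $t$ from $U_{n+k}$ to $U_n$ maps cosets onto cosets:
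\begin{equation}\label{eq:projection}
t(w+G_{n+k}^\gamma)=t(w)+G_n^{\gamma+k}\qquad(w\in U_{n+k}).
\end{equation}
We write $\omega\alpha$ for the ordinal product $\omega\cdot\alpha$. The ordinals below it are those of the form $\omega\beta+k$ with $\beta<\alpha$ and $k<\omega$.

\begin{lemma}\label{lem:definable}
Let $1\leq\alpha<\omega_1$. A set $D\subseteq U_n$ is $\Sin\alpha$-definable in $\mc M$ if and only if for each $x\in D$ there is $\gamma<\omega\alpha$ with $x+G_n^\gamma\subseteq D$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$, for all $n$ at once. First we show that for $\beta<\alpha$ and $w\in U_m$,
\begin{equation}\label{eq:least}
w+G_m^{\omega\beta}\text{ is the smallest $\Pin\beta$-definable set containing }w.
\end{equation}

For $\beta=0$ this coset is $U_m$, which is defined by an atomic formula. Given $g\in G_m$, translating each $U_i$, $i\leq m$, by $p^{m-i}(g)$ is an automorphism of the substructure $U_0\cup\dots\cup U_m$. So $w$ and $w+g$ satisfy the same quantifier-free formulas, and \eqref{eq:least} holds.

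For $\beta\geq1$, the induction hypothesis says that the $\Sin\beta$-definable subsets of $U_m$ are the unions of cosets $y+G_m^\gamma$ with $\gamma<\omega\beta$. The largest one omitting $w$ is the union of all such cosets which omit $w$. Its complement in $U_m$ is $\bigcap_{\gamma<\omega\beta}(w+G_m^\gamma)$, which is $w+G_m^{\omega\beta}$ by \eqref{eq:filtration}. This proves \eqref{eq:least}.

Now let $x\in U_n$ and $\gamma=\omega\beta+k$ with $\beta<\alpha$. Choose $w\in U_{n+k}$ and a projection $t$ with $t(w)=x$. By \eqref{eq:projection} and \eqref{eq:least}, $x+G_n^\gamma$ is the image under $t$ of a $\Pin\beta$-definable set, and so it is $\Sin\alpha$-definable. As $\mc M$ is countable, every union of such cosets is $\Sin\alpha$-definable too.

Conversely, suppose that a $\Sin\alpha$ formula defines $D$, and let $x\in D$. Then $x$ satisfies one of its disjuncts $\exists\bar y\,\psi(x,\bar y)$, where $\psi$ is $\Pin\beta$ and $\beta<\alpha$. Fix witnesses $\bar y$, and write $x=t(w)$ and $\bar y=\bar s(w)$, where $w\in U_{n+k}$ and $t,\bar s$ are projections. The $\Pin\beta$ formula $\psi(t(v),\bar s(v))$ holds of $w$, so by \eqref{eq:least} it holds throughout $w+G_{n+k}^{\omega\beta}$. Therefore
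\[
D\supseteq t(w+G_{n+k}^{\omega\beta})=x+G_n^{\omega\beta+k}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:rank}
$\SR(\mc M)$ is the least $\alpha\geq1$ with the following property: for each $n$ there is $\gamma<\omega\alpha$ such that every node of level $n$ has rank less than $\gamma$ or rank $\infty$.
\end{proposition}

\begin{proof}
Let $x\in U_n$. There are only countably many nodes, so $G_n^\infty=G_n^\gamma$ for some countable $\gamma$. By Lemma~\ref{lem:definable}, $x+G_n^\infty$ is the smallest $\Lw$-definable set containing $x$. Since orbits are definable and definable sets are invariant under automorphisms, it is the orbit of $x$. By the lemma again, for $\alpha\geq1$ this orbit is $\Sin\alpha$-definable if and only if $G_n^\gamma=G_n^\infty$ for some $\gamma<\omega\alpha$. This is the stated condition at level $n$.

The orbit of a tuple $\bar t(w)$ is the image under $\bar t$ of the orbit of $w$. So if the orbits of elements are $\Sin\alpha$-definable, then all orbits are. By Theorem~\ref{thm:mon}, it only remains to rule out $\SR(\mc M)=0$. Every $\Pin1$ sentence true in $\mc M$ is true in its substructure $U_0$, which is not isomorphic to $\mc M$. So $\mc M$ has no $\Pin1$ Scott sentence.
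\end{proof}

\subsection{Two forests from a linear order}

Given a linear order $L$, let $(K,\prec)$ be $\omega\cdot L$. Explicitly, $K\subseteq\omega$ is the set of codes for pairs in $L\times\omega$, ordered lexicographically. Elements of $K$ can also be compared as natural numbers, and we write $<$ for that order.

For $a,b\in K$, call $(a,b)$ a \emph{step} if $b\prec a$. Call it a \emph{thin step} if in addition
\[
\text{there is no $c<b$ with $b\prec c\prec a$.}
\]
The forest $F_{\wfc}(L)$ consists of the nodes $(a_0,\dots,a_j)$ with entries in $K$ such that each $(a_i,a_{i+1})$ is a step. The forest $F_{\wf}(L)$ is defined in the same way using thin steps.

\begin{proposition}\label{prop:orders}
Let $r$ be $\wf$ or $\wfc$. Every model $\mc M$ of $T(F_r(L))$ has Scott rank $\max(1,r(L))$.
\end{proposition}

\begin{proof}
Let $F=F_r(L)$ and $\rho=\wf(L)$. The largest well-ordered initial segment $W$ of $K$ has order type $\omega\rho$. For $a\in W$, let $|a|$ be the order type of its set of $\prec$-predecessors.

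Whenever $d\prec a$, there is a thin step $(a,b)$ with $d\preceq b$: let $b$ be the numerically least element of the interval $[d,a)$ of $K$. By induction along $W$, it follows that a node of $F$ ending in $a\in W$ has rank $|a|$. Since $K\setminus W$ has no $\prec$-least element, it also follows that a node of $F$ ending outside $W$ has a child ending outside $W$, and so has rank $\infty$.

Let $R_n$ be the set of last entries of the nodes of $F$ of level $n$. The ordinal ranks at level $n$ are the $|a|$ for $a\in R_n\cap W$, and possibly $0$. If $\rho=0$, Proposition~\ref{prop:rank} gives $\SR(\mc M)=1$, as required. Assume that $\rho\geq1$. Each $a\in K$ lies in $R_a$, so the ordinal ranks of nodes are exactly the ordinals below $\omega\rho$. By Proposition~\ref{prop:rank},
\[
\SR(\mc M)=\begin{cases}\rho&\text{if $R_n\cap W$ is bounded in $W$ for every $n$,}\\ \rho+1&\text{otherwise.}\end{cases}
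\]

\smallskip\noindent\emph{Case 1: $L$ is well-ordered.}
Then $W=K$. A node of $F$ of level $n$ descends from its first entry, which is one of the finitely many $a_0\in K$ with $a_0\leq n$. So $R_n$ is bounded, and $\SR(\mc M)=\rho=r(L)$.

\smallskip\noindent\emph{Case 2: $L$ is ill-founded and $r=\wfc$.}
Fix $a\in K\setminus W$. Then $(a,b)\in F$ for every $b\in W$. So $W\subseteq R_{a+1}$, and $\SR(\mc M)=\rho+1=r(L)$.

\smallskip\noindent\emph{Case 3: $L$ is ill-founded and $r=\wf$.}
We show by induction that each $R_n$ misses some interval $[u,v]$ of $K$ with $u\in W$ and $v\notin W$. Such an interval can be shrunk to miss any given finite set, because $W$ has no greatest element and $K\setminus W$ has no least element. This takes care of $R_0\subseteq\{0\}$.

Suppose that $R_n$ misses $[u,v]$, and let $b\in R_{n+1}$ satisfy $u\preceq b\prec v$. Either $b=n+1$, or there is a thin step $(a,b)$ with $a\in R_n$. In the latter case $u\prec a$ and $a\notin[u,v]$, so $b\prec v\prec a$, and thinness gives $b<v$. Thus $R_{n+1}\cap[u,v]$ is finite, and we may shrink the interval to miss $R_{n+1}$.

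So each $R_n\cap W$ is bounded in $W$, and $\SR(\mc M)=\rho=r(L)$.
\end{proof}

\subsection{From one order to a class of orders}

\begin{proof}[Proof of Theorem \ref{thm:construction}]
Let $r$ be $\wf$ or $\wfc$, and assume for now that $0\notin r(\mc C)$. Choose a tree $S\subseteq(2\times\omega)^{<\omega}$ such that $L\in\mc C$ if and only if $(L,y)$ is a path through $S$ for some $y\in\omega^\omega$.

Whether a node $\sigma$ belongs to $F_r(L)$ depends only on the restriction of $(K,\prec)$ to the numbers up to the largest entry of $\sigma$. So $p(\sigma)$ can be computed from the first $k(\sigma)$ bits of $L$, for a computable function $k$. For $s\in(2\times\omega)^{k(\sigma)}$, let $p_s(\sigma)$ be the value computed from the bits in the first coordinate of $s$.

Add to the language a $0$-ary relation symbol $Z_s$ for each $s\in(2\times\omega)^{<\omega}$. (Unary relations holding everywhere or nowhere would serve equally well.) Let $T$ consist of \ref{T1}--\ref{T3} and the following axioms.
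\begin{enumerate}[label=(Z\arabic*)]
\item For each $\ell$, there is exactly one $s$ of length $\ell$ for which $Z_s$ holds. This $s$ is in $S$, and $Z_{s'}$ holds for every initial segment $s'$ of $s$.
\item For each $n$, each node $\sigma$ of level $n+1$, and each $s$ of length $k(\sigma)$,
\[
Z_s\rightarrow(\forall x\in U_{n+1})\ f(x+\sigma)=f(x)+p_s(\sigma).
\]
\end{enumerate}
Then $T$ is $\Pin2$. A model of $T$ is precisely a path $(L,y)$ through $S$, recorded by the $Z_s$, together with a model of $T(F_r(L))$. Within a given model the $Z_s$ are fixed truth values. They affect neither the automorphisms, the substructures, nor the $\Sin\alpha$-definable sets, so Propositions~\ref{prop:rank} and~\ref{prop:orders} still apply. The Scott spectrum of $T$ is therefore $r(\mc C)$.

Now suppose that $0\in r(\mc C)$. The condition $r(L)=0$ is arithmetic: it says that $L$ has no least element when $r=\wf$, and that $L$ is empty when $r=\wfc$. Apply the construction to $\{L\in\mc C:r(L)\neq0\}$. Then take the disjunction with the $\Pc1$ Scott sentence of the one-element structure in which all relations are false. That structure has Scott rank $0$.

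The sentences for $\wf(\mc C)$ and $\wfc(\mc C)$ are in the same language. Their disjunction is $\Pin2$ and has Scott spectrum $\wf(\mc C)\cup\wfc(\mc C)$. Finally, if $\mc C$ is lightface $\Sigma^1_1$, we can take $S$ to be computable, and then all of these sentences are $\Pc2$.
\end{proof}

\section{Theories with a Single Scott Rank}\label{sec:single}

\begin{proof}[Proof of Theorem \ref{thm:single}]
For the first statement, apply Theorem~\ref{thm:construction} to $\mc C=\{L\}$, where $L$ has order type $\alpha$. For the second, use \ref{harrison} to choose a computable ill-founded $L$ with $\wf(L)=\omega_1^{CK}$. The forests $F_{\wf}(L)$ and $F_{\wfc}(L)$ are computable, so their sentences are $\Pc2$ and their standard models are computable. By Proposition~\ref{prop:orders}, the Scott spectra are $\{\omega_1^{CK}\}$ and $\{\omega_1^{CK}+1\}$ respectively.
\end{proof}

\section{The Classification of Scott Spectra}\label{sec:classification}

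Fix a language, and code its structures with domain contained in $\omega$ by reals. We first check that Scott ranks can be compared with ordinals in a $\an$ way.

\begin{lemma}\label{lem:analytic}
There are $\an$ relations $P$ and $Q$ such that, whenever $L$ is a well-order of type $\alpha\geq1$,
\[
P(\mc M,L)\iff\SR(\mc M)\leq\alpha,\qquad Q(\mc M,L)\iff\SR(\mc M)>\alpha .
\]
\end{lemma}

\begin{proof}
Add a new greatest element $*$ to $L$. Let $P$ say that there is a family of relations $(\leq_a)_{a\in L\cup\{*\}}$ on the tuples of $\mc M$ which obeys the back-and-forth recursion, and with respect to which no tuple is $*$-free. Let $Q$ say the same with ``some tuple'' in place of ``no tuple''. The conditions on the family are Borel, so $P$ and $Q$ are $\an$. If $L$ is a well-order, the true back-and-forth relations form the unique family obeying the recursion, and Theorem~\ref{thm:mon} applies.
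\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are trivial, and (5)$\Rightarrow$(1) is Theorem~\ref{thm:construction}.

\smallskip\noindent(3)$\Rightarrow$(4).
Let $A$ be the Scott spectrum of a $PC_{\Lw}$-class. The set $\mc K$ of codes for members of the class is $\an$. Consider the linear orders $L$ with at least two elements for which there is $\mc M\in\mc K$ such that $P(\mc M,L)$ holds, and $Q(\mc M,\{b:b<_La\})$ holds for every $a\in L$ which is not least. They form a $\an$ class. By Lemma~\ref{lem:analytic}, the order types of its well-orders are exactly the elements of $A\setminus\{0,1\}$. Adding orders of type $0$ or $1$ as needed shows that $A$ is a $\an$ class of ordinals.

Suppose that $A$ is unbounded. We use a standard basis argument; compare \cite[Lemma 3.4]{Mon13}. Choose $Y$ such that $\mc K$ and $Q$ are $\Sigma^1_1(Y)$ and the language is $Y$-computable. Let $X\geq_TY$. We have $\SR(\mc M)\geq\omega_1^X$ if and only if, for every $e$,
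\[
\text{if the $e$th $X$-computable function codes a nonempty well-order $L$, then $Q(\mc M,L)$.}
\]
The hypothesis of this implication is $\Pi^1_1(X)$. So $\{\mc M\in\mc K:\SR(\mc M)\geq\omega_1^X\}$ is $\Sigma^1_1(X)$, and it is nonempty because $A$ is unbounded. By \ref{gandy} it has a member $\mc M$ with $\omega_1^{X\oplus\mc M}=\omega_1^X$. By \ref{nadel}, $\SR(\mc M)$ is $\omega_1^X$ or $\omega_1^X+1$. It follows from \ref{sacks} that $A\cup\{\alpha:\alpha+1\in A\}$ contains a club, and so one of these two sets is stationary.

\smallskip\noindent(4)$\Rightarrow$(5).
If $A$ is bounded, let $\mc C$ contain one well-order of each type in $A$. Then $\mc C$ is countable, hence $\an$, and $A=\wf(\mc C)$.

Otherwise, fix $i\in\{0,1\}$ such that $\{\alpha:\alpha+i\in A\}$ is stationary. Let $\mc D$ be a $\an$ class of linear orders whose well-orders have exactly the types in $A$. The set $\{X:\omega_1^X+i\in A\}$ is projective and closed under Turing equivalence, and it meets every cone by \ref{sacks}. By \ref{martin}, it contains the cone above some $Y$. Let
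\[
\mc C=\{L\in\mc D: L\text{ has no descending sequence hyperarithmetic in }L\oplus Y\}.
\]
This class is $\an$ by \ref{kleene}, and it has the same well-orders as $\mc D$. If $L\in\mc C$ is ill-founded, then \ref{harrison} gives
\[
\wf(L)+i=\omega_1^{L\oplus Y}+i\in A .
\]
Hence $A=\wf(\mc C)$ if $i=0$, and $A=\wfc(\mc C)$ if $i=1$.
\end{proof}

\section{Open Questions}

Our argument does not settle the questions raised at the end of \cite{HT18}. Two of them concern the choice of the cone above $Y$ in the proof of (4)$\Rightarrow$(5). That step uses determinacy, and it introduces a parameter even when $\mc D$ is lightface.

\begin{question}[Harrison-Trainor]
What classification of Scott spectra can be proved in $ZFC$? Which sets are the Scott spectra of computable sentences?
\end{question}

The third concerns finitary logic. Even for a single forest $F$, the sentence $T(F)$ needs infinite disjunctions to say that the $U_n$ cover the universe and that the actions are transitive.

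\begin{question}[Harrison-Trainor]
Which sets are the Scott spectra of first-order theories?
\end{question}

\end{document}
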